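# Grothendieck's homotopical Dold–Kan conjecture for test categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck conjectured that abelian presheaves on a test category model non-negatively graded chain complexes. There are two natural classes of weak equivalences, and we settle the problem for both. With homology equivalences, the conjecture holds for every test category, and even for every weak test category. With underlying weak equivalences, it holds for every strict test category but fails for test categories in general, even when the comparison functor is defined. We also treat local test categories and arbitrary varieties of algebras, and construct model structures.

## 1. Introduction

### The problem

Let $A$ be a small category. Write $\mathcal V(A)=\mathrm{Fun}(A^{op},\mathcal V)$ and $\widehat A=\mathrm{Set}(A)$. A presheaf $P\in\widehat A$ has a homotopy type $|P|$, that of its category of elements $A/P$. This defines the weak equivalences of $\widehat A$. If $A$ is a test category, $\widehat A$ models all homotopy types.

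An abelian presheaf $X$ has a homology type
$$H_A(X)=\operatorname{hocolim}_{A^{op}}X\in D_{\ge0}(\mathbb Z)$$
and an underlying presheaf of sets $UX$. So $\mathrm{Ab}(A)$ has two classes of weak equivalences:
$$W^H=\{f: H_A(f)\text{ is invertible}\},\qquad W^U=\{f: |Uf|\text{ is invertible}\}.$$
For $A=\Delta$ they agree, and the Dold–Kan theorem identifies the localisation with $D_{\ge0}(\mathbb Z)$.

In *Pursuing Stacks* [Gr], Grothendieck conjectured a generalisation to test categories. Following Hubert [Hu2, Introduction], it has two forms. Let $A$ be a test category.

* **(DK$^H$)** Does $H_A$ induce an equivalence $\mathrm{Ab}(A)[(W^H)^{-1}]\to D_{\ge0}(\mathbb Z)$?
* **(DK$^U$)** Suppose $W^U\subseteq W^H$, so that $H_A$ induces a functor $\mathrm{Ab}(A)[(W^U)^{-1}]\to D_{\ge0}(\mathbb Z)$. Is this functor an equivalence?

The second is Grothendieck's original question, question (3) in [Hu2]. The first is Hubert's reformulation in [Hu1].

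### Previous results

The best general result I know is due to Hubert [Hu1, Hu2]. He answers both questions positively for test categories that satisfy the additional *strong Whitehead condition* $W^U=W^H$. Under that condition he also constructs a model structure on $\mathrm{Ab}(A)$ for local test categories $A$. He verifies the condition for particular categories, notably Joyal's $\Theta$.

He also establishes the equivalence in (DK$^H$) for further examples, including the semisimplicial, cubical and reflexive globular categories. For cubes with connections there is a strict Dold–Kan theorem [BH]. For the simplex category of a simplicial set, a parametrised theory is due to Dwyer–Kan [DK] and Hüttemann [Hü].

### New results

Recall that strict test $\Rightarrow$ test $\Rightarrow$ weak test. Our localisations are $\infty$-categorical. Passing to homotopy categories gives the statements for ordinary localisations.

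**Theorem A.** *Let $A$ be a weak test category and $R$ a ring. Then $H_A$ induces an equivalence*
$$\mathrm{Mod}_R(A)[(W^H)^{-1}]\simeq D_{\ge0}(R).$$
*An inverse sends a simplicial module $M$ to the presheaf*
$$a\longmapsto\bigoplus_{u\colon A/a\to\Delta}M_{u(1_a)} .$$
*In particular, (DK$^H$) is true.*

**Theorem B.**
1. *Every totally aspherical category satisfies $W^U=W^H$. Hence (DK$^U$) is true for every strict test category.*
2. *There is a test category with $W^U\subsetneq W^H$. For it, (DK$^U$) is false.*
3. *There is a test category with $W^U\not\subseteq W^H$.*

The strong Whitehead condition is a real restriction. We show that it fails for the dendroidal category (Proposition 4.2), to which Theorem A applies.

The method is not confined to modules. Let $\mathcal V$ be a one-sorted finitary variety of algebras, with free functor $F$ and forgetful functor $U$. Let $\mathrm{An}\mathcal V$ be the $\infty$-category presented by simplicial $\mathcal V$-algebras, and $h\colon\mathcal V\to\mathrm{An}\mathcal V$ the inclusion.

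For $X\in\mathcal V(A)$, put $H_A(X)=\operatorname{colim}hX$, and define $W^H$ and $W^U$ as before. Let $\lambda X$ be the left Kan extension of $hX$ along $A^{op}\to|A|$, where $|A|$ is the homotopy type of $A$. Let $W^\lambda\subseteq W^H$ be the class inverted by $\lambda$. These two classes agree when $|A|$ is contractible.

Call $\mathcal V$ *flat* if $h$ preserves the coproducts $X\sqcup F(1)$ for all $X\in\mathcal V$ (compare Rezk's properness criterion [Re]). Modules, groups and commutative rings are flat.

**Theorem C.** *Let $A$ be a local test category and $\mathcal V$ a variety.*
1. *The functor $\lambda$ induces an equivalence $\mathcal V(A)[(W^\lambda)^{-1}]\simeq\mathrm{Fun}(|A|,\mathrm{An}\mathcal V)$.*
2. *If $\mathcal V$ is flat, each of $W^\lambda$ and $W^H$ is the class of weak equivalences of a left proper combinatorial model structure on $\mathcal V(A)$. The cofibrations are generated by the maps $Fi$ with $i$ a monomorphism.*
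3. *If $A$ is a test category and $\mathcal V=\mathrm{Mod}_R$, this model category is Quillen equivalent to simplicial $R$-modules.*

**Theorem D.** *Let $A$ be a strict test category and $\mathcal V$ any variety. Then $\mathcal V(A)$ has a model structure whose weak equivalences and fibrations are created in $\widehat A$. It is Quillen equivalent to simplicial $\mathcal V$-algebras.*

### Method

The key construction resembles one in Hüttemann's description of the linearisation map [Hü, §§1.3, 2.4]. He regards abelian objects over a space as presheaves on its simplex category. To compare them with modules over the loop group, he pulls back to the category of elements of the universal bundle and then *sums over the fibres*.

We perform the same two steps, with Grothendieck's nerve in place of the universal bundle. Summing over fibres involves only coproducts. It never uses the homotopy type of $UX$, so no Whitehead condition arises.

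The resulting argument is a version with coefficients of Grothendieck's comparison between $\widehat A$ and $\mathrm{Cat}$. Categories of diagrams are also used as homotopical models by Hörmann [Hö].

## 2. Background

We regard $|C|$ as the $\infty$-groupoid obtained from $C^{op}$ by inverting all arrows. For $P\in\widehat C$, the space $|P|$ is the colimit of $P$ in the $\infty$-category $\mathcal S$ of spaces.

A category or presheaf is *aspherical* if its homotopy type is contractible, and *acyclic* if it has the integral homology of a point. A functor $u\colon C\to D$ is *aspherical* if every comma category $C/d$ is aspherical.

### General facts

**(F1)** If $u$ is aspherical, then $u^{op}$ is cofinal. So restriction along $u$ preserves colimits of presheaves with values in any cocomplete $\infty$-category [HTT, 4.1.3.1, 4.1.1.8].

**(F2)** Suppose two functors in opposite directions preserve weak equivalences, and both composites are joined to the identities by zigzags of natural weak equivalences. Then they induce inverse equivalences of localisations.

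**(F3)** For a presheaf $X$ on $C$ with values in a category with coproducts, define a simplicial object by
$$(\beta X)_n=\coprod_{c_0\to\dots\to c_n}X(c_n).$$
In a cocomplete $\infty$-category, the realisation of $\beta X$ is $\operatorname{colim}X$. This is the Bousfield–Kan formula.

### Test categories

See [Ma, §§1.3–1.6] for the following. Grothendieck's nerve of a small category $C$ is the presheaf
$$N_A(C)(a)=\mathrm{Hom}_{\mathrm{Cat}}(A/a,C).$$
The category $A$ is:

* *weak test* if $N_A(C)$ is aspherical whenever $C$ has a terminal object;
* *local test* if every $A/a$ is weak test;
* *test* if it is both, or equivalently if it is local test and aspherical;
* *totally aspherical* if $A$ and all products $a\times b$ of representable presheaves are aspherical;
* *strict test* if it is test and totally aspherical.

The category $\Delta$ is strict test. The product of a local test category with any small category is local test. If $A$ is local test, $\widehat A$ has a cofibrantly generated model structure with the above weak equivalences and with the monomorphisms as cofibrations [Ci, 4.2.18].

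The presheaf $I=N_A([1])$ has two disjoint global sections $0$ and $1$, so it defines a notion of homotopy.

**(T)** If $A$ is local test, every projection $I\times P\to P$ is a weak equivalence. Hence so is every $I$-homotopy equivalence.

Indeed, the comma categories of $A/(I\times P)\to A/P$ are the aspherical categories $(A/a)/N_{A/a}([1])$.

### Varieties

By [HTT, §§5.5.8–5.5.9], $\mathrm{An}\mathcal V$ is the presentable $\infty$-category of finite-product-preserving functors from the Lawvere theory of $\mathcal V$ to $\mathcal S$. We use the following properties.

**(V1)** The forgetful functor $\mathrm{An}\mathcal V\to\mathcal S$ is conservative and preserves sifted colimits. Its left adjoint sends a set $K$ to $hFK$. Hence $h$ preserves filtered colimits and coproducts of free algebras.

For sets and modules, $h$ preserves all coproducts, and $\mathrm{An}\,\mathrm{Mod}_R=D_{\ge0}(R)$. It also preserves all coproducts of groups, since simplicial groups model pointed connected spaces and $BG\vee BG'\simeq B(G*G')$.

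**(V2)** Objectwise realisation $\mathcal V(C\times\Delta)\to\mathrm{Fun}(C^{op},\mathrm{An}\mathcal V)$ is the localisation of the projective model category at its weak equivalences [HA, 1.3.4.25].

**(V3)** The bar resolution $\mathrm{Bar}_nX=(FU)^{n+1}X$ is degreewise free, and its augmentation gives $\operatorname{colim}_{\Delta^{op}}h\,\mathrm{Bar}_\bullet X\simeq hX$.

## 3. Summing over fibres

In this section, until the proof of Theorem A, $\mathcal V$ is any category with small coproducts and $h\colon\mathcal V\to\mathcal M$ is a functor to a cocomplete $\infty$-category. Fix a small category $S$. Theorem A needs only the case where $S$ is a point.

Define a category $\mathrm{Dia}_S(\mathcal V)$ as follows.

* An object is a pair $(C,X)$, where $C\to S$ is a Grothendieck fibration of small categories and $X\in\mathcal V(C)$.
* A morphism $(C,X)\to(D,Y)$ is a functor $u\colon C\to D$ over $S$, together with a map $X\to u^*Y$. The functor $u$ need not preserve cartesian arrows.

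Let $\lambda_S(C,X)\in\mathrm{Fun}(|S|,\mathcal M)$ be the left Kan extension of $hX$ along $C^{op}\to|S|$. It corepresents $Z\mapsto\mathrm{Map}(hX,Z|_{C^{op}})$, so it is functorial in $(C,X)$. Call a morphism a *weak equivalence* if $\lambda_S$ inverts it.

For $P\in\widehat D$, let $\pi\colon D/P\to D$ be the projection. The *sum over the fibres* of $Y\in\mathcal V(D/P)$ is the presheaf
$$(\pi_\sharp Y)(d)=\coprod_{x\in P(d)}Y(d,x).$$

**Lemma 3.1.**
1. *If $u\colon C\to D$ is an aspherical functor over $S$, then $(C,u^*Y)\to(D,Y)$ is a weak equivalence.*
2. *If $h$ preserves the coproducts defining $\pi_\sharp Y$, then the inclusions of the summands give a weak equivalence $(D/P,Y)\to(D,\pi_\sharp Y)$.*

*Proof.* (1) The value of $\lambda_S(D,Y)$ at $s$ is the colimit of $hY$ over $D'=D^{op}\times_{|S|}|S|_{/s}$. Define $C'$ in the same way, so that $C'=C^{op}\times_{D^{op}}D'$.

Since $|S|$ is an $\infty$-groupoid, $D'\to D^{op}$ is a left fibration. So for $d'\in D'$ over $d$ we have $D'_{d'/}\simeq (D^{op})_{d/}$, and therefore
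$$C'\times_{D'}D'_{d'/}\simeq(C/d)^{op}.$$
This is weakly contractible, so $C'\to D'$ is cofinal.

(2) The left Kan extension of $hY$ along $\pi^{op}$, evaluated at $d$, is a colimit over the opposite of the category of pairs $(f\colon d\to d',\ x\in P(d'))$. The components of this category are indexed by $y=f^*x\in P(d)$, and the component of $y$ has initial object $(1_d,y)$. So the colimit is $\coprod_y hY(d,y)=h\pi_\sharp Y(d)$. Now use transitivity of Kan extensions. ∎

For categories $E$ and $C$ over $S$, define a presheaf on $E$ by
$$N^S_E(C)(e)=\{\text{functors }u\colon E/e\to C\text{ over }S\}.$$
There is a span of functors over $S$, natural in $C$:
$$E\xleftarrow{\ \pi\ }E/N^S_E(C)\xrightarrow{\ \varepsilon\ }C,\qquad\varepsilon(e,u)=u(1_e).$$
If $E\to S$ is a fibration, so is $E/N_E^S(C)\to S$, because $\pi$ is a discrete fibration.

Call a fibration $E\to S$ *universal* if $\varepsilon$ is aspherical for every fibration $C\to S$.

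**Proposition 3.2.** *Suppose $E\to S$ is universal and $h$ preserves coproducts. Give $\mathcal V(E)$ the weak equivalences created by*
$$j\colon\mathcal V(E)\to\mathrm{Dia}_S(\mathcal V),\qquad X\mapsto(E,X).$$
*Then $j$ induces an equivalence of localisations. An inverse is induced by $\Phi_E(C,X)=\pi_\sharp\varepsilon^*X$, that is,*
$$\Phi_E(C,X)(e)=\coprod_{u\in N_E^S(C)(e)}X(u(1_e)).$$

*Proof.* A morphism $(v,\varphi)\colon(C,X)\to(D,Y)$ maps the summand indexed by $u$ to the summand indexed by $vu$, using $\varphi$. This makes $\Phi_E$ a functor. By Lemma 3.1, both arrows in the natural zigzag
$$(E,\Phi_E(C,X))\longleftarrow(E/N_E^S(C),\varepsilon^*X)\longrightarrow(C,X)\tag{1}$$
are weak equivalences. So $\Phi_E$ preserves weak equivalences, and $j\Phi_E$ is joined to the identity by natural weak equivalences.

Now take $C=E$. The forgetful functors $E/e\to E$ form a global section of $N_E^S(E)$. They therefore define a functor $\sigma\colon E\to E/N^S_E(E)$ with $\pi\sigma=\varepsilon\sigma=\mathrm{id}_E$. We obtain a morphism
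$$(E,X)\to(E/N_E^S(E),\varepsilon^*X),$$
natural in $X\in\mathcal V(E)$. It is a section of the right arrow of (1), so it is a weak equivalence.

Its composite with the left arrow of (1) lies over $\mathrm{id}_E$. This composite is thus a natural weak equivalence $X\to\Phi_EjX$ in $\mathcal V(E)$. Apply (F2). ∎

**Lemma 3.3.**
1. *A weak test category is universal over the point.*
2. *If $E$ is local test and $q\colon E\to S$ is an aspherical fibration, then $q$ is universal.*

*Proof.* Let $p\colon C\to S$ be a fibration, $c\in C$ and $s=p(c)$. An object of the comma category of $\varepsilon$ over $c$ is a triple $(e,u,g\colon u(1_e)\to c)$. It determines an object $(e,p(g))$ of $E/s$.

Since $1_e$ is terminal in $E/e$, the pair $(u,g)$ is the same as a functor
$$(E/s)/(e,p(g))=E/e\longrightarrow C/c$$
over $S/s$. So the comma category is the category of elements of the presheaf
$$Q=N^{S/s}_{E/s}(C/c)\quad\text{on }E/s.$$

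In case (1), $Q=N_E(C/c)$, which is aspherical by definition of a weak test category.

In case (2), choosing cartesian lifts with target $c$ gives a section $r$ of $p_c\colon C/c\to S/s$. It also gives a natural transformation $\mathrm{id}\Rightarrow rp_c$ lying over identities. Regard this transformation as a functor $k\colon[1]\times C/c\to C/c$ over $S/s$. Then
$$I\times Q\to Q,\qquad(t,u)\mapsto k\circ(t,u),$$
is an $I$-homotopy from the identity to the map $u\mapsto rp_cu$.

The latter map factors through the terminal presheaf, because $p_cu$ is the structure functor to $S/s$ and does not depend on $u$. So $Q\to1$ is an $I$-homotopy equivalence. The category $E/s$ is local test, since its slices are slices of $E$. By (T), $|Q|\simeq|E/s|$, which is contractible because $q$ is aspherical. ∎

**Proof of Theorem A.** Take $S$ to be a point, $\mathcal V=\mathrm{Mod}_R$ and $\mathcal M=D_{\ge0}(R)$. By Proposition 3.2 and Lemma 3.3(1), both functors
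$$\mathcal V(A)\longrightarrow\mathrm{Dia}_S(\mathcal V)\longleftarrow\mathcal V(\Delta)$$
induce equivalences of localisations.

The functor $\lambda_S$ restricts to $H_A$ on the left and to $H_\Delta$ on the right. By (V2), $H_\Delta$ induces an equivalence with $D_{\ge0}(R)$. Hence so do $\lambda_S$ and $H_A$. The inverse is $M\mapsto\Phi_A(\Delta,M)$, which is the stated formula. ∎

The proof applies to every variety for which $h$ preserves coproducts. For example, presheaves of groups on any weak test category model pointed connected spaces.

## 4. Underlying weak equivalences

### Proof of Theorem B(1)

We prove $W^U=W^H$ for every variety $\mathcal V$. The comma categories of the diagonal $A\to A\times A$ are the categories $A/(a\times b)$. So if $A$ is totally aspherical, $A^{op}$ is a sifted $\infty$-category.

By (V1), the underlying space of $H_A(X)$ is then naturally
$$\operatorname{colim}_{A^{op}}UX=|UX|.$$
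The underlying space functor is conservative, so $W^U=W^H$. The statement about strict test categories now follows from Theorem A. ∎

### A criterion for $W^U\subseteq W^H$

For $P\in\widehat A$, the complex $H_A(\mathbb Z[P])$ computes the integral homology of $|P|$, by (F3).

We use the Breen–Deligne resolution [Sch, Theorem 4.5]. It is a resolution of an abelian group $M$, functorial in $M$, each of whose terms is a finite direct sum of functors $\mathbb Z[M^r]$.

**Lemma 4.1.** *Suppose $A$ is aspherical and all products $a\times b$ are acyclic. Let $f$ be a map of abelian presheaves such that $|Uf|$ is an integral homology equivalence. Then $f\in W^H$. In particular, $W^U\subseteq W^H$.*

*Proof.* For presheaves $P$ and $Q$, the comma categories of
$$A/(P\times Q)\to A/P\times A/Q$$
are the acyclic categories $A/(a\times b)$. Any functor $C\to D$ with acyclic comma categories is a homology equivalence, since $|C|\simeq\operatorname{colim}_{d\in D}|C/d|$. So $|P\times Q|\to|P|\times|Q|$ is a homology equivalence.

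By induction and the Künneth theorem, $|(Uf)^r|$ is a homology equivalence for every $r$. That is, $\mathbb Z[(Uf)^r]\in W^H$. Apply the Breen–Deligne resolution objectwise. The map $f$ induces an element of $W^H$ on each term, so $f\in W^H$ by the first-quadrant hyperhomology spectral sequence. ∎

### Proof of Theorem B(2)

Choose a nontrivial acyclic group $G$, for example Higman's group [DV]. Define a category $J$ as follows.

* Its objects are the vector spaces $\mathbb F_2^n$, for $n\ge0$.
* A morphism $V\to V'$ is a pair $(f,\gamma)$, where $f\colon V\to V'$ is linear and $\gamma\colon V\to G$ is any function with $\gamma(0)=1$.
* Composition is
$$(g,\delta)\circ(f,\gamma)=\bigl(gf,\ v\mapsto\delta(fv)\gamma(v)\bigr).$$

The zero space is initial in $J$. So $A=J^{op}\times\Delta$ is aspherical and local test, hence a test category.

We use the following observation twice.

> $(*)$ Let $e$ be an object of a small category $C$ whose endomorphisms form a group $K$. Suppose every $\mathrm{Hom}(e,x)$ is nonempty, with $K$ acting freely and transitively. Then $|C|\simeq BK$.

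This is Quillen's Theorem A: the comma categories of $BK\to C$ are the action groupoids of these $K$-sets, and they are contractible.

*Step 1: products of representables are acyclic.* Consider the category of elements of the covariant functor $J(V,-)\times J(V',-)$, and its object
$$e=\bigl(V\oplus V',(\mathrm{in}_1,1),(\mathrm{in}_2,1)\bigr).$$
A morphism from $e$ to $(Z,(f,\gamma),(f',\gamma'))$ is a pair $(k,\theta)$ with
$$k=(f,f')\colon V\oplus V'\to Z,\qquad\theta|_V=\gamma,\qquad\theta|_{V'}=\gamma'.$$
The two conditions on $\theta$ agree on $V\cap V'=0$. They leave $\theta$ arbitrary on the finite set $L=(V\oplus V')\setminus(V\cup V')$.

Thus $(*)$ applies with $K=G^L$. The homotopy type is $(BG)^L$, which is acyclic. Since $\Delta^m\times\Delta^n$ is contractible, all products of two representables on $A$ are acyclic. By Lemma 4.1, $W^U\subseteq W^H$.

*Step 2: the inclusion is strict.* Define $X\colon J\to\mathrm{Ab}$ by $X(V)=V$ and $X(f,\gamma)=f$. Regard $X$ as an abelian presheaf on $A$ that is constant in the $\Delta$-variable.

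In the category of elements of $UX\colon J\to\mathrm{Set}$, take $e=(\mathbb F_2,1)$. A morphism $e\to(Z,z)$ consists of the unique linear map with $1\mapsto z$ and an arbitrary element $\gamma(1)\in G$. By $(*)$,
$$|UX|\simeq BG,\qquad\text{whereas}\qquad|U0|=|A|\simeq *.$$
So $X\to0$ is not in $W^U$. It is in $W^H$ by Lemma 4.1, since $BG$ is acyclic.

Finally, $|U(-)|$ factors through the localisation at $W^U$, so $X\to0$ is not invertible in that localisation. Its image in $D_{\ge0}(\mathbb Z)$ is invertible. The functor in (DK$^U$) is therefore not an equivalence, even on homotopy categories. ∎

### Proof of Theorem B(3)

Let $J$ now be the poset with a least element $o$ and three pairwise incomparable elements $1,2,3$. Then $A=J^{op}\times\Delta$ is a test category. We again use presheaves that are constant in the $\Delta$-variable.

Let $L_1,L_2,L_3$ be the three lines in $V=\mathbb F_2^2$. Put $X(o)=0$ and $X(i)=L_i$. Let $Y$ be constant with value $V$, and let $f\colon X\to Y$ be the inclusion.

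The space $|UX|$ has four contractible components: one containing all the zero elements, and one for the nonzero vector of each $L_i$. They map bijectively to the four contractible components of $|UY|\simeq V$. So $f\in W^U$.

On $H_0=\operatorname{colim}$, however, $f$ induces $L_1\oplus L_2\oplus L_3\to V$, which is not injective. So $f\notin W^H$. ∎

### The scope of the strong Whitehead condition

**Proposition 4.2.** *If $A$ is aspherical and $W^H\subseteq W^U$ in $\mathrm{Ab}(A)$, then every product $a\times b$ is acyclic.*

*Proof.* By hypothesis, the functor $T=\mathbb Z[U(-)]$ preserves $W^H$. Let $f\colon\mathbb Z[a]\to\mathbb Z$ be the augmentation, which lies in $W^H$, and let $Y=\mathbb Z[b]$. Since $T$ turns direct sums into tensor products,
$$T^{n+1}f\otimes \mathrm{id}_{T^{n+1}Y}=T(T^nf\oplus \mathrm{id}_{T^nY})\in W^H\qquad(n\ge0).$$
These maps form the degreewise tensor product of the bar resolutions of $f$ and $Y$. All groups involved are free, so this tensor product resolves $f\otimes\mathrm{id}_Y$. Hence $\mathbb Z[a\times b]\to\mathbb Z[b]$ lies in $W^H$. ∎

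The dendroidal category $\Omega$ is a test category [ACM]. The product of the unit tree $\eta$ with the binary corolla is $\eta\sqcup\eta\sqcup\eta$, which is not acyclic. So $\Omega$ fails the strong Whitehead condition, while Theorems A and C apply to it.

## 5. Local test categories

In this section $S=A$, so that $\lambda X=\lambda_A(A,X)$.

### Proof of Theorem C(1)

Let $\mathcal F\subseteq\mathcal V$ be the full subcategory of free algebras. It is closed under coproducts, and $h|_{\mathcal F}$ preserves them by (V1). Consider the functors
$$\mathcal V(A)\longleftarrow\mathcal F(A)\longrightarrow\mathrm{Dia}_A(\mathcal F)\longleftarrow\mathcal F(A\times\Delta)\longrightarrow\mathcal V(A\times\Delta).$$
They all commute with $\lambda_A$. We show that each induces an equivalence of localisations.

For the two middle functors, this follows from Proposition 3.2. Indeed, both $A\to A$ and $A\times\Delta\to A$ are universal by Lemma 3.3(2).

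For each outer inclusion, it suffices by (F2) to find a functor $Q$ to objectwise free presheaves and a natural weak equivalence $Q\to\mathrm{id}$.

On $\mathcal V(A\times\Delta)$, take the diagonal of the bar resolution, $QY(a,n)=\mathrm{Bar}_n(Y(a,n))$. Its augmentation is an objectwise weak equivalence of simplicial algebras.

On $\mathcal V(A)$, take $QX=\Phi_A(A\times\Delta,\mathrm{Bar}_\bullet X)$, so that
$$QX(a)=\coprod_{u\colon A/a\to\Delta}\mathrm{Bar}_{u(1_a)}X(a).$$
The augmentations give a map $QX\to X$ and a commutative square in $\mathrm{Dia}_A(\mathcal V)$:
$$\begin{array}{ccc}
(A/N_A(\Delta),\ \varepsilon^*\mathrm{Bar}_\bullet X)&\longrightarrow&(A\times\Delta,\ \mathrm{Bar}_\bullet X)\\
\downarrow&&\downarrow\\
(A,QX)&\longrightarrow&(A,X).
\end{array}$$
The top and left arrows are the weak equivalences of (1), with coefficients in $\mathcal F$. The right arrow is a weak equivalence by (V3), since left Kan extension along $(A\times\Delta)^{op}\to A^{op}$ is objectwise realisation. Hence $QX\to X$ is a weak equivalence.

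It remains to identify the localisation of $\mathcal V(A\times\Delta)$. On this category, $\lambda_A$ is the composite
$$\mathcal V(A\times\Delta)\to\mathrm{Fun}(A^{op},\mathrm{An}\mathcal V)\to\mathrm{Fun}(|A|,\mathrm{An}\mathcal V).$$
The first functor is the localisation of a model category, by (V2). In particular, every arrow of its target is equivalent to the image of an arrow. The second functor has a fully faithful right adjoint, so it is also a localisation. The composite is therefore the localisation at the arrows it inverts. ∎

### Proof of Theorem C(2)

We use the following form of Smith's theorem [HTT, A.2.6.13; A.2.6.15 in later versions]. Let $W$ be a class and $C_0$ a set of maps in a locally presentable category. Assume:

* **(a)** $W$ contains the isomorphisms, has the two-out-of-three property, is closed under filtered colimits, and is generated under filtered colimits by a set;
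* **(b)** $W$ is stable under cobase change along pushouts of maps in $C_0$;
* **(c)** every map with the right lifting property against $C_0$ lies in $W$.

Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $C_0$.

Let $W$ be $W^\lambda$ or $W^H$. Choose a set of generating cofibrations of $\widehat A$, and let $C_0$ be its image under $F$.

**(a)** Both $\lambda$ and $H_A$ are functors between presentable $\infty$-categories that preserve filtered colimits. So $W$ is closed under filtered colimits, and it is an accessible subcategory of the arrow category [HTT, 5.4.6.6]. The remaining conditions are clear.

**(b)** Let $K\to L$ be a monomorphism. Evaluated at $a$, a pushout of $FK\to FL$ has the form
$$X(a)\to X(a)\sqcup F(L(a)\setminus K(a)).$$
By flatness, induction and passage to filtered colimits, $h$ preserves the coproduct of any algebra with a free algebra. So $h$ sends any pushout square along such a map to an objectwise pushout square. Left Kan extensions and colimits preserve pushouts, which gives (b).

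**(c)** We first note that $F$ sends weak equivalences of $\widehat A$ to $W^\lambda$. The free functor $\mathcal S\to\mathrm{An}\mathcal V$ commutes with left Kan extension. Moreover, the left Kan extension of $P$ to $|A|$ corresponds to $|P|\to|A|$ under $\mathrm{Fun}(|A|,\mathcal S)\simeq\mathcal S_{/|A|}$.

Now let $f\colon X\to Y$ have the right lifting property against $C_0$. Then $Uf$ lifts against all monomorphisms. Lifting against $\emptyset\to UY$, and then against $UX\sqcup UX\to I\times UX$, shows that $Uf$ is an $I$-homotopy equivalence.

Any functor $T\colon\mathrm{Set}\to\mathrm{Set}$, applied objectwise, preserves $I$-homotopies. To see this, use the natural map
$$I\times TP\to T(I\times P),\qquad(t,x)\mapsto T\bigl(p\mapsto(t,p)\bigr)(x),$$
which is compatible with both endpoints.

Taking $T=(UF)^n$ and using (T), we find that $(UF)^nUf$ is a weak equivalence. Thus $\mathrm{Bar}_nf=F(UF)^nUf$ lies in $W^\lambda$ for every $n$. By (V3), $\lambda f$ is the colimit of the equivalences $\lambda\,\mathrm{Bar}_nf$. So $f\in W^\lambda\subseteq W^H$. ∎

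### Proof of Theorem C(3)

Let $N$ denote the simplicial nerve. For any variety, the functor $\beta\colon\mathcal V(A)\to\mathcal V(\Delta)$ of (F3) has the right adjoint
$$(\rho M)(a)=\mathrm{Hom}_{\mathrm{sSet}}(N(A/a),M).$$
We have $\beta FP=F\,N(A/P)$. Since $N(A/-)$ preserves monomorphisms, $\beta$ preserves cofibrations.

For modules, $\beta X$ represents $H_A(X)$ by (F3), so $\beta$ also preserves weak equivalences. It is therefore left Quillen, and it is a Quillen equivalence by Theorem A. ∎

## 6. Strict test categories

Let $A$ be a strict test category. To remove the flatness hypothesis, we construct an analogue of Kan's functor $\mathrm{Ex}^\infty$ on $\widehat A$.

**Proposition 6.1.** *The model category $\widehat A$ has a fibrant replacement functor that preserves finite products.*

*Proof.* For $P\in\widehat A$, put
$$\Gamma(P)_n=\operatorname*{colim}_{K\subseteq N_nA\text{ finite}}\ \mathrm{Hom}_{\widehat A}\Bigl(\prod_{\sigma\in K}\sigma(n),\ P\Bigr),$$
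where $\sigma(n)$ is the last object of the chain $\sigma$. A map $\theta\colon[m]\to[n]$ acts by precomposition with
$$\prod_{\tau\in\theta^*K}\tau(m)\to\prod_{\sigma\in K}\sigma(n).$$
The $\sigma$-component of this map is the projection to the factor $\theta^*\sigma$, followed by $\sigma(\theta(m))\to\sigma(n)$.

The colimit is filtered, so $\Gamma\colon\widehat A\to\mathrm{sSet}$ preserves finite products. The singletons $K$ give a natural map $N(A/P)\to\Gamma(P)$. We claim that it is a weak equivalence.

Choose a small full subcategory $\mathcal C\subseteq\widehat A$ that is closed under finite products and contains $P$ and the representables. Let $\mathcal N$ be the $\infty$-category of finite-product-preserving functors $\mathcal C\to\mathcal S$. By [HTT, 5.5.8.10]:

* $\mathcal N$ is cocomplete;
* sifted colimits in $\mathcal N$ are computed objectwise;
* $c\mapsto\mathrm{Hom}(c,-)$ sends finite products in $\mathcal C$ to coproducts in $\mathcal N$.

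Let $y\colon A^{op}\to\mathcal N$ be $a\mapsto\mathrm{Hom}(a,-)$. Writing each coproduct as the filtered colimit of its finite subcoproducts gives $(\beta y)(P)=\Gamma(P)$. The map in the claim is the canonical map $\beta(\mathrm{ev}_P\,y)\to\mathrm{ev}_P(\beta y)$. Evaluation commutes with realisation, so by (F3) this map realises to the canonical map
$$\operatorname{colim}_{A^{op}}(\mathrm{ev}_P\,y)\longrightarrow\mathrm{ev}_P(\operatorname{colim}_{A^{op}}y).$$
This is an equivalence because $A^{op}$ is sifted. The claim follows.

The functor $N(A/-)\colon\widehat A\to\mathrm{sSet}$ preserves monomorphisms and weak equivalences. It induces an equivalence of homotopy categories, since $A$ is a test category. So it forms a Quillen equivalence with its right adjoint $\rho$. Put
$$\mathbf RP=\rho\,\mathrm{Ex}^\infty\Gamma(P).$$
This presheaf is fibrant. The natural map $P\to\mathbf RP$ adjoint to the weak equivalence $N(A/P)\to\mathrm{Ex}^\infty\Gamma(P)$ is a weak equivalence. Each of $\rho$, $\mathrm{Ex}^\infty$ and $\Gamma$ preserves finite products. ∎

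**Proof of Theorem D.** We use Quillen's path object argument [BM, 2.5–2.6]. A cofibrantly generated model structure transfers along a right adjoint with locally presentable domain, provided that this domain has functorial fibrant replacements and functorial path objects for fibrant objects.

Since $\mathbf R$ preserves finite products, it lifts to $\mathcal V(A)$, and so does the transformation $\mathrm{id}\to\mathbf R$. This gives the fibrant replacements.

The functor $X\mapsto X^I$ lifts for the same reason. By (T) and two-out-of-three, the following are trivial cofibrations of $\widehat A$:

* the pushout product of $\{0\}\to I$ with a monomorphism;
* the pushout product of $\{0,1\}\to I$ with a trivial cofibration.

So for fibrant $X$, the map $X^I\to X\times X$ is a fibration and evaluation at $0$ is a trivial fibration. Thus $X\to X^I\to X\times X$ is a path object, and the transferred model structure exists.

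The functor $\rho\colon\mathcal V(\Delta)\to\mathcal V(A)$ is right Quillen, because it is so on underlying objects. A cofibrant $X\in\mathcal V(A)$ is objectwise a retract of a free algebra. So $h$ preserves the coproducts in $\beta X$, and $\beta X$ represents $H_A(X)$. Hence the left derived functor of $\beta$ is induced by $H_A$.

By the proof of Theorem B(1) and the asphericity of $A$, we have $W^U=W^H=W^\lambda$. Theorem C(1) now shows that this derived functor is an equivalence. ∎
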